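# Albert algebras over ℤ by Gauss reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the classification of octonion algebras and Albert algebras over ℤ. An Albert algebra is encoded by a 3×3 hermitian matrix of determinant 1, and this matrix is reduced as Gauss reduced ternary forms. Since $E_8$ has covering radius 1, the matrix can be diagonalized unless equality holds in the reduction inequalities. The equality case is the Elkies–Gross algebra.

## 1. Introduction

Let $\mathrm{Zor}$ be the ring of Zorn vector matrices over ℤ, and $\mathcal O$ Coxeter's integral octonions [Cox]. Let $\Lambda$ be the Elkies–Gross isotope of $\mathrm{Her}_3(\mathcal O)$, recalled in §2. The following is the main theorem of Garibaldi, Petersson and Racine [GPR].

**Theorem.** *Over ℤ:*

(a) *There are exactly two isomorphism classes of octonion algebras: $\mathrm{Zor}$ and $\mathcal O$.*

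(b) *There are exactly four isomorphism classes of Albert algebras: $\mathrm{Her}_3(\mathrm{Zor})$, $\mathrm{Her}_3(\mathcal O,\langle1,-1,1\rangle)$, $\mathrm{Her}_3(\mathcal O)$ and $\Lambda$.*

(c) *There are exactly two isotopy classes of Albert algebras: $\mathrm{Her}_3(\mathrm{Zor})$ and $\mathrm{Her}_3(\mathcal O)$.*

**Previous proofs.** Part (a) goes back to van der Blij and Springer [BS]. The proof of (b) in [GPR] passes to group schemes of type $F_4$, following Gross [Gr] and Conrad [Con]. It uses Harder's Hasse principle over ℚ and strong approximation for the indefinite algebras. The definite case rests on Gross's mass formula, the orders of two large finite groups, and a computation of Elkies and Gross [EG].

Shan [Sh] replaces the appeal to the ATLAS by machine computation of those two groups. Höhn [Hö] recently gave another proof of the definite case. It uses the mass formula, exceptional Siegel–Weil identities and a Niemeier–Golay stabilizer bound. These approaches also yield the orders of the automorphism groups, which we do not compute.

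**What is new.** We prove the whole theorem without algebraic groups, strong approximation, mass formulas, automorphic forms, group orders or machine computation. There are two main steps.

1. Every Albert algebra over ℤ is an isotope of some $\mathrm{Her}_3(C)$. Starting from one element of rank one, we write down an integral frame explicitly (§4).
2. The isotopes are classified by reduction. At most one class is not diagonalizable, and we find a normal form for it (§5).

As far as I know, this is the first proof of (b) by reduction. Apart from standard facts about lattices and algebras, listed in §2, it has one arithmetic input.

> **(A)** (Albert [Al]) The cubic norm of an Albert algebra over ℚ has a nontrivial zero.

This is a small part of the classification over ℚ that the earlier proofs assume. It is also a special case of Davenport's theorem [Da] that every rational cubic form in at least 16 variables has a nontrivial zero. For definite algebras, the remark in §6 replaces (A) by a short argument from the geometry of numbers.

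**Borrowed ideas.** Reducing a ternary form together with its adjoint is due to Gauss [Ga, art. 272]. The elementary moves come from Jacobson [J1], and Krutelevich [Kr] used them to diagonalize hermitian matrices over $\mathrm{Zor}$. Lemma 2 is Kaplansky's trick [Ka]. Step 2 of Proposition 3 is the classical Peirce decomposition [J2, SV].

## 2. Standard background

### Lattices

A *lattice* is a free ℤ-module of finite rank with an integer-valued quadratic form $n$. Put $\langle x,y\rangle=n(x+y)-n(x)-n(y)$. The lattice is *unimodular* if this even bilinear form has determinant $\pm1$. We use the following facts from [Se, Ch. V] and [CS, Ch. 4, §8.1].

* An indefinite unimodular lattice contains $a,b$ with $n(a)=n(b)=0$ and $\langle a,b\rangle=1$. In particular it represents every integer.
* A definite unimodular lattice has rank divisible by 8. In rank 8 it is $\pm E_8$.
* $E_8$ consists of the vectors in $\mathbb Z^8\cup(\mathbb Z+\frac12)^8$ with even coordinate sum, with $\langle\,,\rangle$ the dot product. Its orthogonal group is transitive on the vectors with $n=1$ and on those with $n=2$. Its covering radius is 1, so every $x\in\mathbb R^8$ has $n(x+q)\le\frac12$ for some $q\in E_8$.

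### Octonion algebras

An *octonion algebra* over ℤ is a unimodular lattice $C$ of rank 8 with a unital bilinear product satisfying $n(xy)=n(x)n(y)$. The norm of $\mathrm{Zor}$ is $x_1y_1+\dots+x_4y_4$, and $\mathcal O$ is positive definite.

Put $t(x)=\langle x,1\rangle$ and $\bar x=t(x)-x$. The following facts are in [SV, Ch. 1]. Conjugation is an anti-automorphism, and
$$x^2=t(x)x-n(x),\qquad \langle x,y\rangle=t(x\bar y),\qquad \langle xz,yz\rangle=\langle zx,zy\rangle=n(z)\langle x,y\rangle .$$
Any two elements generate an associative subring, and $t(xyz)$ is unchanged by rebracketing and by cyclic permutation. If $D\subset C_{\mathbb Q}$ is a nondegenerate subalgebra and $\ell\perp D$ has $n(\ell)\neq0$, then $D\perp D\ell$ is a subalgebra, with
$$(a+b\ell)(a'+b'\ell)=\big(aa'-n(\ell)\overline{b'}b\big)+\big(b'a+b\overline{a'}\big)\ell. \tag{1}$$

### Albert algebras

Write $H(C)=\mathrm{Her}_3(C)$ for the module of matrices
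$$x=[\alpha_1,\alpha_2,\alpha_3;c_1,c_2,c_3]=\begin{pmatrix}\alpha_1&c_3&\bar c_2\\ \bar c_3&\alpha_2&c_1\\ c_2&\bar c_1&\alpha_3\end{pmatrix},\qquad \alpha_i\in\mathbb Z,\ c_i\in C .$$
With $(i,j,k)$ cyclic, its norm, adjoint and trace form are
$$N(x)=\alpha_1\alpha_2\alpha_3-\sum\alpha_in(c_i)+t(c_1c_2c_3),$$
$$x^\sharp=[\,\alpha_j\alpha_k-n(c_i)\,;\ \overline{c_jc_k}-\alpha_ic_i\,],\qquad T(x,x')=\sum\alpha_i\alpha_i'+\sum\langle c_i,c_i'\rangle .$$
Put $T(x)=T(x,1)$ and $x\times y=(x+y)^\sharp-x^\sharp-y^\sharp$. The quadratic Jordan structure is $U_xy=T(x,y)x-x^\sharp\times y$.

An *Albert algebra* over ℤ is a quadratic Jordan algebra $J$ with $J\otimes S\cong H(\mathrm{Zor})\otimes S$ for some faithfully flat ℤ-algebra $S$. It is free of rank 27, and $J_{\mathbb Q}$ is simple.

The maps $N,\sharp,T$ descend to $J$. Indeed, over ℚ they are given by universal formulas in the Jordan product: $9T(x)$ is the trace of multiplication by $x$, and the rest follows from Newton's formulas. In a ℤ-basis of $J$, their coefficients therefore lie in $\mathbb Q\cap S=\mathbb Z$. Also $\det T$ is a unit in $S$, so $\det T=\pm1$. The norm has no linear factor, because over a splitting field it restricts to the determinant of symmetric 3×3 matrices.

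We use the usual identities [Mc]. The form $T(x\times y,z)$ is symmetric, $1^\sharp=1$, and
$$N(x+y)=N(x)+T(x^\sharp,y)+T(x,y^\sharp)+N(y), \tag{2}$$
$$x^{\sharp\sharp}=N(x)x,\qquad N(x^\sharp)=N(x)^2,\qquad (U_xy)^\sharp=U_{x^\sharp}y^\sharp, \tag{3}$$
$$1\times x=T(x)1-x,\qquad T(x\times y)=T(x)T(y)-T(x,y), \tag{4}$$
$$(x\times y)^\sharp+x^\sharp\times y^\sharp=T(x^\sharp,y)y+T(x,y^\sharp)x. \tag{5}$$
By (2), $T(x)=\partial_xN(1)$ and $T(x\times y)=\partial_x\partial_yN(1)$. So $N$ and $1$ determine $T$ by (4), then $\sharp$ by (2), and then $U$. Hence *a linear bijection is an isomorphism if and only if it preserves $N$ and $1$.*

An element $p\in J$ is invertible exactly when $N(p)=\pm1$, and then $U_p$ is bijective. The isotopes $J^{(p)}$ and $J^{(-p)}$ are isomorphic via $-1$, so we may take $N(p)=1$. By [Mc, Th. 2], $J^{(p)}$ has
$$\text{norm } N,\qquad \text{unit } p^{-1}=p^\sharp,\qquad \text{adjoint } U_p^{-1}x^\sharp,\qquad \text{trace form } T(U_px,y), \tag{6}$$
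and these data again satisfy (2)–(5). For $N(u)=1$ we write $J_u$ for the isotope with unit $u$. Thus isotopy keeps the norm and moves the unit.

The algebra $\mathrm{Her}_3(\mathcal O,\langle1,-1,1\rangle)$ has norm $N[-\alpha_1,\alpha_2,-\alpha_3;-c_1,-c_2,-c_3]$, so it is isomorphic to $H(\mathcal O)_{\mathrm{diag}(-1,1,-1)}$. Finally,
$$\Lambda=H(\mathcal O)^{(v)},\qquad v=[2,2,2;\beta,\beta,\beta],$$
where $\beta\in\mathcal O$ is the element chosen in [EG, GPR]. We need only that $n(\beta)=2$ and $t(\beta)=-1$. These give $t(\beta^3)=5$ and $N(v)=1$.

## 3. Octonion algebras

**Proposition 1.**

(i) *All indefinite octonion algebras over ℤ are isomorphic.*

(ii) *Every definite octonion algebra $C$ over ℤ contains an element $c$ with $n(c)=2$ and $t(c)=1$. The pair $(C,c)$ is unique up to isomorphism or anti-isomorphism.*

Conjugation identifies $C$ with its opposite algebra, so this proves part (a) of the Theorem.

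*Proof.* (i) Choose $a,b$ with $n(a)=0$ and $\langle a,b\rangle=1$. Then $e=a\bar b$ has norm 0 and trace 1, so $A=\mathbb Ze+\mathbb Z(1-e)\cong\mathbb Z\times\mathbb Z$ is a unimodular subring. Its orthogonal complement is unimodular of rank 6, hence indefinite, and so contains $\ell$ with $n(\ell)=1$. By (1), $A'=A\perp A\ell$ is a unimodular subring.

The complement of $A'$ has rank 4, so it too contains some $\ell'$ with $n(\ell')=1$. Then $A'\perp A'\ell'$ is unimodular of rank 8 and equals $C$. Its multiplication is determined by (1).

(ii) The lattice $C$ is $E_8$. We may take $1=\frac12(1,\dots,1)$, and then $c=(2,0,\dots,0)$ has the required norm and trace.

Conversely, given $c$, choose coordinates with $c=(2,0,\dots,0)$. Then $1$ has first coordinate $\frac12$, and an even number of sign changes makes $1=\frac12(1,\dots,1)$. Put
$$x=(1,1,0,\dots,0),\qquad y=\tfrac12(1,-1,-1,1,1,1,1,1),\qquad z=(1,-1,0,\dots,0).$$
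These have norm 1, they satisfy $c=x+z$, and
$$\langle1,x\rangle=\langle1,y\rangle=\langle y,z\rangle=1,\qquad \langle x,y\rangle=\langle x,z\rangle=\langle1,z\rangle=0 .$$
Hence $x^2=x-1$, $y^2=y-1$ and $xy+yx=x+y$. So $1,x,y,xy$ span an associative subring $A$ with a fixed multiplication table. The element $xy$ has inner product 1 with each of $1,x,y$. It follows that $A$ has Gram determinant 4 and that $n(xy-yx)=2$.

Since $\langle z,xy+yx\rangle=1$, the integer $\langle z,xy-yx\rangle$ is odd. Its square is at most 8 by Cauchy–Schwarz, so it is $\pm1$. Passing to the opposite algebra if necessary, we may assume $\langle z,xy\rangle=1$.

The projection of $z$ to $A_{\mathbb Q}$ is then $p=\frac12(xy+y-1)$, and $\ell=z-p$ has $n(\ell)=\frac12$. Since $az=ap+a\ell$ for $a\in A$, the sublattice $A+Az$ has determinant $4\cdot4\cdot(\frac12)^4=1$. Therefore
$$C=A+A(p+\ell),\qquad c=x+p+\ell .$$
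By (1), this description does not depend on $(C,c)$. ∎

## 4. Every Albert algebra is an isotope of some $H(C)$

**Lemma 2.** *Let $(V_i,q_i)$, $i=1,2,3$, be unimodular lattices of rank 8. Let $*:V_2\times V_3\to V_1$ be bilinear, with $q_1(w_2*w_3)=q_2(w_2)q_3(w_3)$. On $\mathbb Z^3\oplus V_1\oplus V_2\oplus V_3$ put*
$$F=\alpha_1\alpha_2\alpha_3-\sum\alpha_iq_i(w_i)+\langle w_1,w_2*w_3\rangle .$$
*Suppose $a\in V_2$ and $b\in V_3$ have norms $\eta_2,\eta_3\in\{\pm1\}$, and put $\eta_1=\eta_2\eta_3$. Then there are an octonion algebra $C$ with underlying lattice $(V_1,\eta_1q_1)$ and linear bijections $V_i\to C$, $w_i\mapsto c_i$, such that $a\mapsto1$, $b\mapsto1$ and*
$$F=N[\eta_1\alpha_1,\eta_2\alpha_2,\eta_3\alpha_3;c_1,c_2,c_3].$$

*Proof.* Put $C=V_1$, $n=\eta_1q_1$, $c_2=w_2*b$ and $c_3=a*w_3$. For $i=2,3$ we have $n(c_i)=\eta_iq_i(w_i)$, so $w_i\mapsto c_i$ is bijective by unimodularity. Define a product on $C$ by $c_2c_3=w_2*w_3$. It has unit $a*b$, and $n$ is multiplicative. Setting $c_1=\eta_1\overline{w_1}$ turns the last term of $F$ into $t(c_1c_2c_3)$. ∎

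The lemma applies in particular to the norm of $H(C)$ itself, with $w_2*w_3=\overline{w_2w_3}$.

**Proposition 3.** *Every Albert algebra $J$ over ℤ is isomorphic to $H(C)_u$ for some $C\in\{\mathrm{Zor},\mathcal O\}$ and some $u$ with $N(u)=1$.*

*Proof.* Say that $e\ne0$ has *rank one* if $e^\sharp=0$. For such $e$ we have $N(e)=0$, and (5) and its linearization give
$$(e\times z)^\sharp=T(e,z^\sharp)\,e,\qquad (e\times z)\times(e\times z')=T(e\times z,z')\,e. \tag{7}$$

*Step 1: a frame.* By (A), some $x\neq0$ has $N(x)=0$. By (3), either $x$ or $x^\sharp$ has rank one. Rescaling gives a primitive vector $e\in J$ of rank one.

By (3), the span of the rank one elements of $J_{\mathbb Q}$ is stable under every $U_y$. It is therefore stable under the Jordan multiplications $\frac12(U_{y+1}-U_y-U_1)$, and by simplicity it is all of $J_{\mathbb Q}$. Since $e\times1=T(e)1-e\ne0$, some $z\in J_{\mathbb Q}$ of rank one has $e\times z\neq0$. Rescale $z$ so that $e_2=e\times z$ is a primitive vector of $J$.

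As $\det T=\pm1$, there are $y,y'\in J$ with $T(e,y)=T(e_2,y')=1$. Put
$$e_1=U_ye,\qquad e_3=e\times y'-T(e,y'^\sharp)\,e_2 .$$
Then $e_1^\sharp=0$ by (3), and $T(e_1,e)=1-T(y^\sharp,e\times e)=1$. By (7), $e_2^\sharp=0$ and $e_2\times(e\times y')=e$, whence $e_3^\sharp=0$ and $e_2\times e_3=e$. So (2) gives
$$N(\alpha_1e_1+\alpha_2e_2+\alpha_3e_3)=\alpha_1\alpha_2\alpha_3 .$$

It suffices to identify the cubic form $N$ with the norm of some $H(C)$. We may therefore replace $J$ by its isotope with unit $e_1+e_2+e_3$. By (6), the $e_i$ still have rank one and $\det T$ is still $\pm1$.

Differentiating $N$ at the unit gives $T(e_i)=1$ and $T(e_i,e_j)=\delta_{ij}$. From now on let $\{i,j,k\}=\{1,2,3\}$. By (4), $e_i\times e_j+e_i\times e_k=e_j+e_k$. These three equations give $e_i\times e_j=e_k$.

*Step 2: the Peirce decomposition.* Let $V\subset J$ be the orthogonal complement of the $e_i$. It has rank 24, its elements have trace 0, and $T|_V$ has determinant $\pm1$.

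The maps $P_iw=-e_i\times w$ preserve $V$ and are self-adjoint, and their sum is the identity by (4). Taking traces in the second formula of (7) gives $T(P_iw,P_iw')=T(P_iw,w')$, so $P_i^2=P_i$. The rank of an idempotent is its trace, so $V$ is the direct sum of the $V_i=P_iV$. The $P_i$ are the corresponding projections, so the sum is orthogonal.

For $w\in V_i$ we have $w=-e_i\times w$. Hence (7) gives
$$w^\sharp=-q_i(w)e_i,\qquad\text{where } q_i(w)=-T(e_i,w^\sharp)\in\mathbb Z .$$
The bilinear form of $q_i$ is $T(P_iw,w')=T(w,w')$, so $(V_i,q_i)$ is a unimodular lattice.

By the symmetry of $T(x\times y,z)$, the set $V_j\times V_k$ is orthogonal to $e_1,e_2,e_3,V_j$ and $V_k$. So it lies in $V_i$. For $w_i\in V_i$, (5) and (2) now give
$$q_i(w_j\times w_k)=q_j(w_j)q_k(w_k),$$
$$N\Big(\sum\alpha_ie_i+\sum w_i\Big)=\alpha_1\alpha_2\alpha_3-\sum\alpha_iq_i(w_i)+T(w_1,w_2\times w_3).$$

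If $V_i\ne0$, multiplication by a vector of nonzero norm in $V_i$ embeds $V_j$ in $V_k$ and $V_k$ in $V_j$. At least two of the $V_i$ are nonzero, since no $\alpha_i$ divides $N$. So all three have rank 8. Each therefore represents $1$ or $-1$, and Lemma 2 and Proposition 1 finish the proof. ∎

## 5. Reduction

Let $C$ be $\mathrm{Zor}$ or $\mathcal O$. Let $X=\{u\in H(C):N(u)=1\}$, and let $G$ be the group of linear bijections of $H(C)$ that preserve $N$. Call two elements of $X$ *equivalent* if they lie in the same $G$-orbit. Equivalent elements give isomorphic isotopes.

For $g\in G$, define $g^\dagger$ by $T(gx,g^\dagger y)=T(x,y)$. Differentiating $N\circ g=N$ gives $(gx)^\sharp=g^\dagger x^\sharp$. Hence $N(g^\dagger x^\sharp)=N(x^\sharp)$. Taking $x=y^\sharp$ and cancelling $N(y)^3$ shows that $g^\dagger\in G$. So *$\sharp$ is an involution of $X$ that preserves equivalence.* It also preserves diagonal matrices.

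### Moves

Write $x_{ij}$ for the matrix entries of $x$. The group $G$ contains the permutations of the three indices. For $q\in C$ it also contains the map $E_{ij}(q)$, which changes row $i$ by
$$x_{ii}\mapsto x_{ii}+\langle q,x_{ij}\rangle+n(q)x_{jj},\qquad x_{ij}\mapsto x_{ij}+x_{jj}q,\qquad x_{ik}\mapsto x_{ik}+qx_{jk},$$
and changes column $i$ accordingly. To check this for $E_{12}(q)$, write
$$N(x)=x_{11}\big(x_{22}x_{33}-n(x_{23})\big)-x_{22}n(x_{13})-x_{33}n(x_{12})+\langle x_{12}x_{23},x_{13}\rangle . \tag{8}$$
The last three terms change by $-\big(\langle q,x_{12}\rangle+n(q)x_{22}\big)\big(x_{22}x_{33}-n(x_{23})\big)$, which cancels the change in the first.

The *$ij$-block* of $x$ is $(\alpha,\alpha',c)=(x_{ii},x_{jj},x_{ij})$. Its *determinant* is $\alpha\alpha'-n(c)=(x^\sharp)_{kk}$. The *moves* on this block are $E_{ij}(q)$, $E_{ji}(\bar q)$ and the transposition of $i$ and $j$. They preserve the determinant, and send the block respectively to
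$$(\alpha+\langle q,c\rangle+\alpha'n(q),\ \alpha',\ c+\alpha'q),\qquad (\alpha,\ \alpha'+\langle q,c\rangle+\alpha n(q),\ c+\alpha q),\qquad (\alpha',\alpha,\bar c).$$

Put $\mu=\frac12$ for $\mathcal O$ and $\mu=\frac14$ for $\mathrm{Zor}$. Then
$$\text{every } x\in C_{\mathbb Q}\text{ has } |n(x+q)|\le\mu\text{ for some } q\in C. \tag{9}$$
For $\mathcal O$ this is the covering radius of $E_8$. For $\mathrm{Zor}$, with $n=\sum x_iy_i$, we may suppose that $x\notin C$ and that $0<|x_1|\le\frac12$. Integer shifts of $y_1$ then change $n$ by arbitrary multiples of $x_1$, which gives (9).

**Lemma 4.** *A block of determinant $D$ can be moved to a block $(\alpha,\alpha',c)$ with $(1-\mu)\alpha^2\le|D|$ and $|\alpha|\le|\alpha'|$. If $\alpha\ne0$, we may also arrange $|n(c)|\le\mu\alpha^2$.*

*Proof.* Make $|\alpha|$ as small as possible. If $\alpha=0$ we are done. Otherwise use (9) to reduce $c$ modulo $\alpha C$, so that $|n(c)|\le\mu\alpha^2$. By minimality $|\alpha'|\ge|\alpha|$, and so $|D|\ge\alpha^2-\mu\alpha^2$. ∎

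Call $u\in X$ *exceptional* if it is not equivalent to a diagonal matrix. If $u$ is exceptional, so is $u^\sharp$.

**Lemma 5.** *If $u$ is exceptional, no diagonal entry of $u$ or $u^\sharp$ lies in $\{0,\pm1\}$.*

*Proof.* It suffices to diagonalize any $u\in X$ with $u_{11}\in\{0,\pm1\}$. Note first that a block $(0,\alpha',c)$ with $c$ primitive can be moved to $(0,1,c)$, because $\langle q,c\rangle$ takes every integer value.

Suppose $u_{11}=0$. By (8), no prime divides both $u_{21}$ and $u_{31}$. For $m\in\mathbb Z$, the moves $E_{23}(m)$ and $E_{32}(m)$ perform row operations on the 2×8 integer matrix with rows $u_{21},u_{31}$. By Smith normal form we can make $u_{21}$ primitive, and then make $u_{22}=1$.

After a permutation we may thus assume $u_{11}=\pm1$. Clear $u_{21}$ and $u_{31}$ using $E_{21}$ and $E_{31}$. The 23-block now has determinant $\pm1$, so Lemma 4 makes its entry $\alpha$ equal to $0$ or $\pm1$. If $\alpha=0$, then $n(c)=\pm1$, so $c$ is primitive and we can make $\alpha'=1$. In either case the block has a diagonal entry $\pm1$, and one more move clears $c$. ∎

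**Proposition 6.** *There is no exceptional element if $C=\mathrm{Zor}$. All exceptional elements are equivalent if $C=\mathcal O$.*

*Proof.* Let $u$ be exceptional, chosen in its class so that $a=u_{11}$ has least absolute value.

*Step 1: Gauss's inequalities.* Since $u=u^{\sharp\sharp}$, the 32-block of $u^\sharp$ has determinant $a$. Moves on this block therefore replace $u$ by an equivalent element with the same $a$. Reduce the block by Lemma 4 and call it $(b,b',\gamma)$, so that
$$(1-\mu)b^2\le|a|.$$
The 12-block of $u$ has determinant $(u^\sharp)_{33}=b$. By Lemma 4 and the minimality of $|a|$,
$$(1-\mu)a^2\le|b|.$$
Lemma 5 gives $|a|,|b|\ge2$, while multiplying the two inequalities gives $(1-\mu)^2|ab|\le1$. Hence $C=\mathcal O$ and $|a|=|b|=2$.

Now $|bb'|\ge4$, whereas $bb'=a+n(\gamma)$ with $0\le n(\gamma)\le2$. This forces $a=2$, $n(\gamma)=2$ and $b=b'=\pm2$.

*Step 2: two entries of norm 1.* Up to an overall sign, the block is $(2,2,\gamma)$ with $n(\gamma)=2$. Choose coordinates on $E_8$ with $\gamma=(2,0,\dots,0)$, and put
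$$q=-\tfrac12(1,\dots,1),\qquad r=(0,1,1,0,\dots,0).$$
These have norm 1, with $\langle q,\gamma\rangle=-1$ and $\langle r,\gamma+2q\rangle=-2$. They give moves
$$(2,2,\gamma)\to(3,2,\gamma+2q)\to(3,3,\gamma+2q+3r).$$
After these moves on $u^\sharp$ we have $u_{11}=2$ and
$$2u_{ii}-n(u_{i1})=\pm3\qquad(i=2,3).$$
The maps $E_{21}$ and $E_{31}$, applied to $u$, preserve these equations. By (9) they let us assume $n(u_{i1})\le2$. Parity then forces $n(u_{i1})=1$, so $u_{ii}$ is $2$ or $-1$. Lemma 5 excludes $-1$. Thus $u=[2,2,2;c_1,c_2,c_3]$ with $n(c_2)=n(c_3)=1$.

*Step 3: the normal form.* Apply Lemma 2 with $c_2$ and $c_3$ as the two chosen vectors. The resulting octonion algebra is definite, hence isomorphic to $\mathcal O$. So we may assume
$$u=[2,2,2;c,1,1].$$
The equation $N(u)=1$ reads $t(c)=2n(c)-3$. Together with $t(c)^2\le4n(c)$, it gives $n(c)\in\{1,2,3\}$.

The 12-block of $u^\sharp$ is $(4-n(c),\,3,\,\bar c-2)$. The move $E_{12}(1)$ changes its first entry to
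$$4-n(c)+(t(c)-4)+3=n(c).$$
By Lemma 5, neither $4-n(c)$ nor $n(c)$ equals 1. Hence $n(c)=2$ and $t(c)=1$.

By Proposition 1(ii), any two such $c$ are related by an automorphism or anti-automorphism $\varphi$ of $\mathcal O$. Apply $\varphi$ to the three coordinates $c_i$. If $\varphi$ is an anti-automorphism, also interchange $\alpha_2$ with $\alpha_3$ and $c_2$ with $c_3$. This map preserves $N$ and carries one normal form to the other. ∎

## 6. Proof of (b) and (c)

**There are at most four classes.** Up to permutation, the diagonal elements of $X$ are $1$ and $\mathrm{diag}(1,-1,-1)$. For $C=\mathrm{Zor}$ these two are equivalent. Indeed, apply Lemma 2 with two vectors of norm $-1$. The resulting octonion algebra is indefinite, hence again $\mathrm{Zor}$.

By Propositions 3 and 6, every Albert algebra over ℤ is therefore isomorphic to $H(\mathrm{Zor})$ or to one of at most three isotopes of $H(\mathcal O)$.

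**The listed algebras are Albert algebras.** Every octonion algebra is split by a faithfully flat extension [LPR, §4], so $H(C)$ is an Albert algebra. For completeness we check the same for $H(C)_u$.

Fix a prime $p$ and work over $\mathbb Z_{(p)}$. If $p$ divides every diagonal entry of $u$, then some $u_{ij}$ is nonzero modulo $p$, and a move makes $u_{ii}$ a unit. Clear the row of a unit diagonal entry and repeat on the remaining block. This diagonalizes $u$ over some $\mathbb Z[1/m]$ with $p\nmid m$.

After adjoining square roots, $u=\mathrm{diag}(s_1^2,s_2^2,s_3^2)$ with $s_1s_2s_3=1$. The map $[\alpha_i;c_i]\mapsto[s_i^2\alpha_i;s_i^{-1}c_i]$ then preserves $N$ and sends $1$ to $u$. Finitely many of these rings cover $\operatorname{Spec}\mathbb Z$. Their product is faithfully flat, and over it $H(C)_u\cong H(C)$.

**$H(\mathrm{Zor})$ and $H(\mathcal O)$ are not isotopic.** By (6), isotopy preserves the set $\{x:x^\sharp=0\}$. In $H(\mathrm{Zor})$ this set contains a subgroup of rank 2, namely the elements $[0,0,0;c,0,0]$ with $c$ in a totally isotropic plane.

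In $H(\mathcal O)$, if $x^\sharp=0$ and $T(x)=0$, then $T(x,x)=0$ by (4), so $x=0$. Hence there is no such subgroup. This proves (c), and separates $H(\mathrm{Zor})$ from the other three algebras in (b).

**The trace form separates $\mathrm{Her}_3(\mathcal O,\langle1,-1,1\rangle)$.** Its trace form $\sum\alpha_i^2-2n(c_1)+2n(c_2)-2n(c_3)$ is indefinite, while that of $H(\mathcal O)$ is positive definite.

For $\Lambda$, note that $N(v+s1)=s^3+6s^2+6s+1\ne0$ for real $s\ge0$. So the forms $T(U_{v+s1}x,y)$ are nondegenerate and all have the same signature. After division by $s^2$ they tend to $T$ as $s\to\infty$. Hence the trace form of $\Lambda$, which is the case $s=0$, is positive definite.

**$\Lambda\not\cong H(\mathcal O)$.** Consider the following property of an Albert algebra.

> There are primitive rank one elements $x,y$ of trace 2 such that $x\times y$ is primitive of trace 2.

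Let $\varepsilon_i$ be the diagonal matrix units. By (6), the trace of $\Lambda$ is $T(v,\cdot)$, so $\varepsilon_1$ and $\varepsilon_2$ have rank one and trace 2 in $\Lambda$. Their cross product in $\Lambda$ is $U_v^{-1}\varepsilon_3$. This is primitive, of trace $T(v^\sharp,\varepsilon_3)=4-n(\beta)=2$. So $\Lambda$ has the property.

In $H(\mathcal O)$, a rank one element satisfies $\alpha_j\alpha_k=n(c_i)\ge0$. If it is primitive of trace 2, its diagonal is therefore a permutation of $(1,1,0)$, and the row containing the 0 vanishes. Let $x,y$ be two such elements.

* If their zero rows differ, then $T(x,y)=1$, so $T(x\times y)=3$ by (4).
* If both have zero row $k$, then $x\times y\in\mathbb Z\varepsilon_k$, which has no primitive element of trace 2.

So $H(\mathcal O)$ lacks the property. The four listed algebras are pairwise non-isomorphic, and (b) follows. ∎

**Remark (the definite case without (A)).** Suppose $T$ is positive definite. The projection of $J$ to $1^\perp$ has rank 26 and determinant $\frac13$. Blichfeldt's bound [Bl] for Hermite's constant gives
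$$\gamma_{26}\le\tfrac2\pi(14!)^{1/13}<\tfrac{14}\pi<\tfrac92 .$$
So some $x\in J\setminus\mathbb Z1$ has $\sigma=T(x,x)-\frac13T(x)^2<\frac92$. The cubic polynomial $N(s1-x)$ has discriminant at most $\sigma^3/2<49$.

If this polynomial were irreducible, $\mathbb Q[x]$ would be a cubic field with positive definite trace form, hence totally real. But every totally real cubic field has discriminant at least 49. So the polynomial has a rational root $s$, and $s1-x$ is a nontrivial zero of $N$.
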